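# Boundedness of Calabi–Yau manifolds with a Tyurin degeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for fixed $n\ge4$, the smoothable projective varieties obtained by gluing two rationally connected $n$-folds along a smooth anticanonical divisor form a bounded family, provided good minimal models exist in dimension $n-1$. Hence Calabi–Yau $n$-folds with a Tyurin degeneration fall into finitely many deformation classes. For fourfolds the result is unconditional. In higher dimension the hypothesis is supplied by the recently announced proof of the abundance conjecture.

## 1. Introduction

All varieties are defined over $\mathbb C$.

The Minimal Model Program builds projective varieties out of Fano, canonically polarized and $K$-trivial ones. The first two classes are bounded once natural invariants are fixed. The third has no preferred polarization, and K3 surfaces already form infinitely many algebraic families. Yau conjectured that finiteness is restored for *Calabi–Yau manifolds* of fixed dimension $n\geq3$, that is, for projective manifolds with $K\sim0$ and $h^i(\mathcal O)=0$ for $0<i<n$.

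The main known cases start from a fibration. Elliptic fibrations are treated in [Gr, BDCS, FHS, FX], abelian and symplectic ones in [EFGMS], and polarized ones in [JJZ]. Without a fibration, K. Xu [XuK] bounds the Picard number in every dimension and the Betti numbers up to dimension four. This does not bound the manifolds themselves.

### Boundedness for Tyurin degenerations

Calabi–Yau manifolds also arise by smoothing normal crossing varieties [KN, Le]. The basic case, singled out by Tyurin [Ty], has two components.

**Definition 1.1.** A *Tyurin variety* is a projective normal crossing variety $X=X_1\cup_SX_2$ such that

1. $X_1$ and $X_2$ are smooth and rationally connected,
2. $S=X_1\cap X_2$ is a smooth anticanonical divisor in both, and
3. $N_{S/X_1}\otimes N_{S/X_2}$ has a non-zero section.

Condition (3) holds whenever $X$ is smoothable. Doran, Harder and Thompson [DHT] conjecture that such degenerations are mirror to fibrations over $\mathbb P^1$. One may therefore ask whether the finiteness of fibred Calabi–Yau manifolds has a counterpart for Tyurin degenerations. We answer this under the following hypothesis.

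> $(\mathrm G_d)$ Every projective klt pair of dimension at most $d$ with pseudo-effective log canonical divisor has a good minimal model.

For $d\le3$ this is classical. A proof for all $d$ is announced in [OAI]; we do not use that preprint in any other way.

**Theorem 1.2.** *Fix $n\ge4$ and assume $(\mathrm G_{n-1})$. There is a constant $v=v(n)$ such that every Tyurin variety of dimension $n$ has an ample line bundle $H$ with $H^n\le v$ and $(H|_S)^{n-1}\le v$. In particular, these varieties form a bounded family.*

**Corollary 1.3.** *Fix $n\ge4$ and assume $(\mathrm G_{n-1})$. Consider proper flat families over a disc whose other fibres are smooth and whose central fibre is an $n$-dimensional projective normal crossing variety satisfying (1) and (2). The fibres sufficiently near the central one are Calabi–Yau manifolds, and they form a bounded family. They have finitely many deformation types, diffeomorphism types and Hodge diamonds.*

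Both statements are unconditional for $n=4$. We do not treat $n=3$, where $S$ is a K3 surface and its Picard group jumps in families.

The closest earlier work is due to Hashimoto and Sano. Sano [Sa1] proved that anticanonical K3 surfaces in plt threefold pairs are birationally bounded, and showed by examples that the ambient threefolds are not. Thus the components cannot be bounded one at a time. In [HS, Sa2], projective rational components are glued by isomorphisms of unbounded complexity, and the smoothings are non-Kähler manifolds with arbitrarily large $b_2$. Thus the projectivity of $X$ cannot be dropped.

### Strategy of proof of Theorem 1.2

Take any ample $L$ on $X$. Run the MMP with scaling of $L$ on both components and restrict to $S$. This gives a concave piecewise linear path of divisor classes on $S$.

Each end of the path comes from a fibration over a rationally connected log Calabi–Yau pair. In Sections 4 and 5 we use this to support each end on a divisor of bounded volume.

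The main difficulty is to compare the two divisors, since the cone conjecture is not known for $S$. We minimize along the path over the interior lattice points of the dual of the pseudo-effective cone. After a rounding, the minimum is a concave function with integer slopes, and the two ends bound these slopes. So the minimizer changes a bounded number of times. A lemma on lattice points shows that each change is bounded, and this links the two ends (Sections 3 and 6).

The path is then a solution of one of finitely many linear systems. A fixed integral solution of that system gives $H$.

## 2. Preliminaries

### 2.1. Conventions

We write $x\le y$ if $y-x$ is pseudo-effective. For Weil divisors on a variety of klt type, this is read on a small $\mathbb Q$-factorialization. To pull back a class under a rational map, we pull back to a resolution and push forward.

For a contraction $g\colon V\to Z$, let $Z^\circ$ be a smooth open set, with complement of codimension at least two, over which $g$ is flat. We shrink it as needed. For a Weil divisor $\lambda$ on $Z$, we denote by $g^\circ\lambda$ the closure of its pullback over $Z^\circ$. A divisor is *exceptional over $Z$* if its image has codimension at least two.

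A *Calabi–Yau pair of index $l$* is a projective klt pair $(X,B)$ with $l(K_X+B)\sim0$.

To bound a quantity, it suffices to bound it along a subsequence of any given sequence. We therefore work with sequences indexed by $\nu$, pass to subsequences freely, and usually omit $\nu$. The letter $C$ denotes positive constants independent of $\nu$.

### 2.2. Boundedness results

**Theorem 2.1.** *Let $(X,B)$ range over Calabi–Yau pairs of fixed dimension and index.*

1. [Bi2, Corollaries 1.4, 1.6] *There is $m$ such that $|mA|$ is birational for every big integral divisor $A$. If $A$ is also effective and nef of bounded volume, then $(X,\operatorname{Supp}(B+A))$ is bounded.*
2. [Bi1] *If $B$ is big, then $X$ is bounded. Terminal weak Fano varieties of fixed dimension are bounded.*
3. [Bi3, Theorem 2.3] *Let $f\colon X\to Z$ be a contraction with $-K_X$ big over $Z$. Let $h_j$ be general members of free linear systems on $Z$ whose sum is very ample of bounded degree. Then $(X,\operatorname{Supp}(B+\sum f^*h_j))$ is bounded.*
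4. *Let $f\colon X\to Z$ be a contraction and $A$ an integral divisor whose volume on the general fibre is positive and bounded. If $Z$ is rationally connected, it is bounded in codimension one* [Bi4, Theorems 1.7, 1.9]. *If $A$ is $f$-ample and $h\ge0$ is very ample of bounded degree on $Z$, then $(X,B+f^*h)$ is log bounded in codimension one* [JJZ, Theorem 1.4].
5. [HLQ, Theorem 1.10] *In a bounded family of canonical varieties, $\mathbb Q$-Cartier Weil divisors have bounded Cartier index.*

### 2.3. Frames

Let $(X,B)$ be a $\mathbb Q$-factorial Calabi–Yau pair with $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$, such that all exceptional divisors have log discrepancy greater than $1$.

A *frame* is a big reduced divisor $D=D_1+\dots+D_p$ containing $\operatorname{Supp}B$. Put $D(r)=\sum r_jD_j$, and let $\operatorname{cone}(D)$ be the set of classes $D(r)$ with $r\in\mathbb R^p_{\ge0}$.

**Proposition 2.2.** *Assume $(\mathrm G_d)$. Let $(X_\nu,B_\nu)$ be such pairs, of dimension $d$ and fixed index, with frames of bounded volume. Along a subsequence, the groups $\operatorname{Cl}(X_\nu)$ can be identified with a fixed group, with free quotient $\Lambda$, so that $p$ and the classes $D_j$ are constant and the following hold.*

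1. *There is a closed convex cone $\mathcal C\subset\Lambda_{\mathbb R}$ that contains the $D_j$ and lies in every pseudo-effective cone $\overline{\mathrm{Eff}}(X_\nu)$. Any $x\in\Lambda$ that is big on infinitely many $X_\nu$ lies in the interior of $\mathcal C$.*
2. *A linear form that is positive on $\mathcal C\setminus0$ is positive on $\overline{\mathrm{Eff}}(X_\nu)\setminus0$ for $\nu\gg0$.*
3. *There is a rational polyhedral fan with support $\mathbb R^p_{\ge0}$, independent of $\nu$, such that for each cone $\sigma$:*
   - *all $D(r)$ with $r$ in the relative interior $\sigma^\circ$ have the same ample model $\varphi_\sigma\colon X_\nu\dashrightarrow V_\sigma$;*
   - *the corresponding ample class $A_\sigma(r)$ and the fixed part $D(r)-\varphi_\sigma^*A_\sigma(r)$ are linear in $r$;*
   - *for fixed rational $r\in\sigma$, a fixed multiple of $A_\sigma(r)$ is Cartier and free;*
   - *the $V_\sigma$ and the images of the $D_j$ in them are bounded, and $V_\sigma$ carries a Calabi–Yau pair of fixed index.*

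*Proof.* By [BCHM] and Theorem 2.1(1), the ample models of the frames, with the images of the frames, are fibres of one family over points $u_\nu$ of a base $U$. Replace $U$ by a minimal closed subset containing $u_\nu$ for infinitely many $\nu$. Every non-empty open subset then contains $u_\nu$ for $\nu\gg0$. So, after a generically finite base change, any finite construction on the geometric generic fibre specializes to almost all $u_\nu$.

Take a simultaneous log resolution. The Picard groups of its fibres equal $H^2(\,\cdot\,,\mathbb Z)$, so they are constant. We may assume that the coefficients of the boundaries are constant. Those of their crepant pullbacks are then constant too, being determined numerically. Hence the generic fibre is a Calabi–Yau pair. Let $X_\eta$ be a $\mathbb Q$-factorial terminalization of it. The specializations of $X_\eta$ have the same class group, are $\mathbb Q$-factorial, and are isomorphic to $X_\nu$ in codimension one. We may assume that each $D_j$ comes from $X_\eta$.

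Put $\mathcal C=\overline{\mathrm{Eff}}(X_\eta)$. The inclusion in (1) is semicontinuity. If $x$ is big on infinitely many $X_\nu$, then $|mx|$ is birational on them for a fixed $m$. Since $H^0(mx)$ commutes with base change over an open set, $x$ is big on $X_\eta$.

By [BDPP], a form as in (2) is a positive multiple of a complete intersection class plus a finite non-negative combination of movable curves. These specialize, which proves (2).

For (3), the geography of models [SC] and $(\mathrm G_d)$ give such a fan on $X_\eta$, with one good minimal model for each cone. By [Am2], the bases of their Iitaka fibrations carry Calabi–Yau pairs. These finitely many data specialize. ∎

The fixed part is effective and linear on $\sigma$. So if it vanishes at one point of $\sigma^\circ$, it vanishes on all of $\sigma$.

### 2.4. Determinants of direct images

**Lemma 2.3.** *Let $(V,\Delta)$ be a canonical projective pair with $K_V+\Delta\sim0$, where $\Delta$ is zero or prime. Let $g\colon V\to Z$ be a contraction with $0<d=\dim Z<\dim V$, and let $h$ be very ample on $Z$. Let $A$ be a $\mathbb Q$-Cartier Weil divisor, big over $Z$, such that $g_*\mathcal O(A)$ has rank $r>0$ and determinant $\lambda$. Then*
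$$rA-g^\circ\lambda+\big(r^2(d+1)+1\big)g^*h+E$$
*is big for some effective $E$ exceptional over $Z$.*

*Proof.* We work on a log resolution $\rho\colon\tilde V\to V$. There $K_{\tilde V}+\tilde\Delta\sim F$, with $F$ effective and $\rho$-exceptional. Put $\mathcal A=\mathcal O(\lfloor\rho^*A\rfloor)$.

Let $\mathcal Q$ be the quotient of $\Omega^1(\log\tilde\Delta)$ by the saturation of the forms coming from $Z$, and let $e$ be its rank. A finite projection $Z\to\mathbb P^d$ shows that $\det\mathcal Q\le F+(d+1)g^*h$.

Consider the jets of order $r-1$ of sections of $\mathcal A$ along the vector fields in $\mathcal Q^\vee$. Outside codimension two they form a vector bundle with graded pieces $\operatorname{Sym}^i\mathcal Q\otimes\mathcal A$, for $i<r$. Over $Z^\circ$, the sheaf $g^*g_*\mathcal A$ maps to this bundle. The map is generically injective, because $r$ independent sections on a fibre have independent $(r-1)$-jets at a general point. Taking the determinant and a graded piece gives a non-zero map
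$$\mathcal L:=\mathcal O(g^\circ\lambda-E)\otimes\mathcal A^{-r}\longrightarrow\mathcal Q^{\otimes a},\qquad a\le r^2 .$$

Dually, $(\Lambda^{e-1}\mathcal Q)^{\otimes a}$ maps non-trivially to $\mathcal L^{-1}\otimes(\det\mathcal Q)^a$. The source is a quotient of a tensor power of $\Omega^1(\log\tilde\Delta)$. Such quotients have pseudo-effective determinant, since $K_{\tilde V}+\tilde\Delta$ is pseudo-effective [CP, Theorem 1.3].

Thus $r\rho^*A-g^\circ\lambda+r^2(F+(d+1)g^*h)+E$ is pseudo-effective. It is big over $Z$, so it becomes big after adding $g^*h$. Now push forward to $V$. ∎

### 2.5. Cartier indices

**Lemma 2.4.** *Let $(W,S)$ be plt, with $W$ terminal and $S$ a $\mathbb Q$-Cartier prime divisor. If $I\cdot S|_S$ is Cartier, then so is $IS$.*

*Proof.* Let $r$ be the index of $S$ at $x\in S$, and take the index one cover of the analytic germ. The preimage of $S$ is normal, since the pair upstairs is plt. It has only one point over $x$, so it is irreducible. Outside codimension two in $S$, it is the cyclic étale cover of degree $r$ defined by $S|_S$. Such a cover is connected only if $S|_S$ has order exactly $r$ at $x$. Hence $r$ divides $I$. ∎

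## 3. Lattice points in convex cones

The decomposition of a cone by minimal lattice vectors is classical; see Looijenga [Lo], whose Siegel property is close to Lemma 3.2(2). We need its cells to be polyhedral for an arbitrary cone. The argument is of the Diophantine kind familiar from [BCHM].

**Lemma 3.1.** *Let $K\subset\mathbb R^\rho$ be open and convex, with $0\in K$. The convex cone generated by $K\cap\mathbb Z^\rho$ is generated by finitely many of these points.*

*Proof.* We use induction on $\rho$. By compactness of the sphere, it suffices to find, for each $u\ne0$, finitely many lattice points of $K$ whose cone contains all lattice points of $K$ in a conical neighbourhood of $u$.

If $u$ is not a recession direction of $K$, a small conical neighbourhood meets $K$ in a bounded set, and we are done.

Otherwise $K+\mathbb R_{\ge0}u\subset K$. Let $R$ be the smallest rational subspace containing $u$. By Kronecker's theorem, every ray in the direction $u$ is dense in $R/(R\cap\mathbb Z^\rho)$. This has two consequences.

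First, every lattice point in the image of $K$ in $\mathbb R^\rho/R$ lifts to a lattice point of $K$. By induction, finitely many $a_i\in K\cap\mathbb Z^\rho$ generate our cone modulo $R$.

Second, for each small $e\in R$ there are lattice points $su+e'\in K\cap R$, with $s$ large and $e'$ close to $e$. Let $e$ run over the vertices of a small simplex around $0$ in a complement of $\mathbb Ru$ in $R$. We obtain lattice points $b_j\in K\cap R$ whose cone is a neighbourhood of $u$ in $R$.

The polyhedral cone $\Pi$ generated by the $a_i$ and the $b_j$ agrees near $u$ with $\Pi+\mathbb Ru=\Pi+R$. The latter contains $K\cap\mathbb Z^\rho$. ∎

Now let $S_\nu$ be smooth, with $K_{S_\nu}\sim0$ and with frames $D$ as in Proposition 2.2. Let $\Xi_\nu\subset\Lambda^\vee$ be the set of integral forms that are positive on $\overline{\mathrm{Eff}}(S_\nu)\setminus0$. Define $\Xi$ in the same way using $\mathcal C$. Then
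$$\Xi_\nu\subset\Xi,\qquad\text{and each }\xi\in\Xi\text{ lies in }\Xi_\nu\text{ for }\nu\gg0.\tag{3.1}$$

For a pseudo-effective class $x$, put $m_\nu(x)=\inf_{\xi\in\Xi_\nu}\xi\cdot x$. A *minimizer* of $x$ is a form attaining the infimum.

Near a big class, $m_\nu$ is the minimum of finitely many forms. Every class in $\operatorname{cone}(D)$ has a minimizer, by Dickson's lemma: a subset of $\mathbb N^p$ has finitely many minimal elements.

**Lemma 3.2.**

1. *A sequence $x_\nu\in\Lambda_{\mathbb R}$ is bounded if and only if $\pm x_\nu\le CD$ on $S_\nu$ for some $C$. If the $x_\nu$ are pseudo-effective and $\xi\cdot x_\nu$ is bounded for a fixed $\xi\in\Xi$, then the sequence is bounded.*
2. *Let $x_1,\dots,x_e\in\Lambda\cap\mathcal C$. If $y_\nu$ lies in the cone they generate and is big on $S_\nu$, then the minimizers of $y_\nu$ are bounded.*
3. *If $y_\nu$ is big on $S_\nu$ and a fixed $\xi_0$ is a minimizer of every $y_\nu$, then all minimizers of $y_\nu$ are bounded.*

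*Proof.* (1) The form $\xi$ is interior to the cone generated by finitely many elements of $\Xi$. By (3.1), $\overline{\mathrm{Eff}}(S_\nu)$ lies in the dual of that cone for $\nu\gg0$. On this dual cone the sets $\{\xi\le C\}$ are compact. This proves the second assertion. The first follows, since $D$ is interior to $\mathcal C$.

(2) We may assume that $y_\nu=\sum_{j\in J}r_{j\nu}x_j$, with $J$ fixed and all $r_{j\nu}>0$. Then $x=\sum_{j\in J}x_j$ is big on each $S_\nu$, so it is interior to $\mathcal C$.

Suppose that minimizers $\xi_\nu$ are unbounded. Then $\xi_\nu\cdot x$ is unbounded. Along a subsequence, the vectors $(\xi_\nu\cdot x_j)_{j\in J}\in\mathbb N^J$ are non-decreasing in each coordinate and pairwise distinct. For $\nu\gg0$ we get $\xi_1\in\Xi_\nu$ and $\xi_1\cdot y_\nu<\xi_\nu\cdot y_\nu$, a contradiction.

(3) By Lemma 3.1, finitely many elements $\xi-\xi_0$ generate the cone on $\Xi-\xi_0$. Its dual cone $\Sigma$ is therefore rational polyhedral. We have $\Sigma\subset\mathcal C$, because $\Xi+\xi_0\subset\Xi$. For $\nu\gg0$ the chosen forms $\xi$ lie in $\Xi_\nu$, so $y_\nu\in\Sigma$. Apply (2). ∎

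## 4. Rationally connected log Calabi–Yau pairs

Under $(\mathrm G_d)$, F. Xu [XuF] proved the cone conjecture for rationally connected Calabi–Yau pairs, and their boundedness when the index is fixed. We need a uniform statement of this kind that applies to a prescribed ample class, and we prove it directly. We use the technique of [BDCS] of descending through Fano type fibrations while controlling the index.

**Lemma 4.1.** *Assume $(\mathrm G_d)$. Let $(X,B)$ be a Calabi–Yau pair of dimension $d$ and fixed index, with $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$. Let $f\colon X\to Z$ and $A$ be as in Theorem 2.1(4), with $Z$ rationally connected. Then $Z$ carries a Calabi–Yau pair of bounded index.*

*Proof.* The conclusion is invariant under isomorphisms in codimension one. By Theorem 2.1(4) and [BDCS, Propositions 3.6, 3.7], we may modify $X$ and $Z$ in this way so that $Z$ has a very ample divisor $h$ of bounded degree. Replace $X$ by the ample model of $A$ over $Z$.

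By Theorem 2.1(4), a terminalization of $(X,B)$ has a frame of bounded volume that contains the pullback of $h$. Then $Z$ is one of the varieties $V_\sigma$ of Proposition 2.2(3). ∎

**Proposition 4.2.** *Assume $(\mathrm G_d)$. Let $(Z,B)$ be a rationally connected Calabi–Yau pair of dimension $d$ and fixed index $l$, and let $L$ be ample. Then $L\equiv\sum r_jh_j$, where $r_j>0$, the $h_j$ are a bounded number of free Cartier divisors, and $h=\sum h_j$ is very ample of bounded degree.*

*Proof.* We use induction on $d$, the case $d=0$ being empty. Let $(Z_0,B_0)$ be a $\mathbb Q$-factorial terminalization. It is uniruled, so $B_0\neq0$ and $K_{Z_0}$ is not pseudo-effective.

Let $\tau>0$ be the smallest number such that $K_{Z_0}+\tau L$ is pseudo-effective. By [BCHM], there are a birational contraction $\psi\colon Z_0\dashrightarrow Z_1$ and a contraction $f\colon Z_1\to Z'$, with $\dim Z'<d$, such that
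$$K_{Z_0}+\tau L\equiv\psi^*f^*L'+E .$$
Here $L'$ is ample and $E\ge0$ is $\psi$-exceptional.

The divisor $B_1=\psi_*B_0$ is big over $Z'$. By Theorem 2.1(2), $lB_1$ has bounded volume on the general fibre. By Lemma 4.1 and induction, $L'\equiv\sum r_j'h_j'$ as in the statement. Choosing the $h_j'$ general, we get
$$\tau L\equiv B_0+\sum r_j'\,\psi^*f^*h_j'+E .$$

The support of the right side is a frame. Its volume is at most that of its image on $Z_1$, which is bounded by Theorem 2.1(3).

Now $L\equiv D(r)$, with $r\in\sigma^\circ$ for some cone $\sigma$ as in Proposition 2.2(3), and $V_\sigma=Z$. Take for the $h_j$ the values of $A_\sigma$ on suitable fixed multiples of the generators of $\sigma$. ∎

## 5. Rationally connected varieties with a smooth anticanonical divisor

From now on $n\ge4$ and $(\mathrm G_{n-1})$ holds.

### 5.1. The MMP with scaling

Let $W$ be a smooth projective rationally connected $n$-fold, $S\in|-K_W|$ smooth, and $L$ ample. By adjunction and Serre duality, $S$ is connected, $K_S\sim0$, and $h^i(\mathcal O_S)=0$ for $0<i<n-1$. In particular $h^1(\mathcal O_S)=h^2(\mathcal O_S)=0$.

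Let $\tau$ be the largest $s$ such that $L+sK_W$ is pseudo-effective. By [BCHM], the $K_W$-MMP with scaling of $L$ gives
$$W=W_0\dashrightarrow\cdots\dashrightarrow W_q=Y,\qquad 0=s_0<s_1\le\dots\le s_{q+1}=\tau,\qquad s_q<\tau,$$
with $L+sK$ semiample on $W_a$ for $s_a\le s\le s_{a+1}$. On $Y$ we have $L+\tau K_Y\equiv f^*L_Z$, where $f\colon Y\to Z$ is a contraction and $L_Z$ is ample. Put $d=\dim Z$ and $k=n-d\ge1$.

The divisor $S$ is positive on all contracted rays, so it has a transform $S_a\subset W_a$. Each $W_a$ is terminal, and $(W_a,S_a)$ is crepant to $(W,S)$. Hence $S_a$ is canonical, $K_{S_a}\sim0$, and $S\dashrightarrow S_a$ is a birational contraction. The divisor $S_Y=S_q$ is nef and big over $Z$. We write $\pi\colon S_Y\to Z$ for the restriction of $f$.

We regard classes on $S_a$ as classes on $S$ by pullback. Let $N_a$ be the class of $S_a|_{S_a}$, and put $N=N_q$. Define
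$$P_W(s)=(L+sK_{W_a})|_{S_a}\qquad(s_a\le s\le s_{a+1}).$$
This path is continuous, with slopes $-N_a$.

By the negativity lemma, $K_{W_a}-K_{W_{a+1}}$ is effective and exceptional on a common resolution. Restricting to $S$, we see that $N_{a+1}-N_a$ is the class of an effective $\mathbb Q$-divisor. So $P_W$ is concave, and it is big for $s<\tau$.

Since $Y$ is smooth in codimension two, the sum of these effective divisors has integer coefficients along all divisors that are not contracted by $S\dashrightarrow S_Y$.

If $k=1$, then $\pi$ has degree two. We then denote by $Z^\sharp\to Z$ the finite part of its Stein factorization, and by $\iota$ the covering involution. As $\iota$ is an isomorphism in codimension one on $S$, it acts on divisor classes and preserves the pseudo-effective cone.

### 5.2. Boundedness at the end of the MMP

**Proposition 5.1.** *Given a sequence of triples $(W,S,L)$, there are frames $D$ on $S$ of bounded volume that contain all divisors contracted by $S\dashrightarrow S_Y$ and have the following properties.*

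1. *If $k=1$, then $\pi^*L_Z\in\operatorname{cone}(D)$ is big and $N+\iota^*N\le CD$. Moreover, $D$ contains all divisors contracted by $S\dashrightarrow Z^\sharp$, and $\iota^*$ fixes a bounded big integral class.*
2. *If $k\ge2$, then $\pi^*L_Z+tN\in\operatorname{cone}(D)$ for all small $t\ge0$, and $N\le CD$.*

*Proof.* The base $Z$ is rationally connected, and it carries a Calabi–Yau pair of bounded index. For $k=1$, take half the branch divisor. For $k\ge2$, the general fibre $F_Y$ of $f$ is a terminal weak Fano variety, hence bounded. Its nef and big anticanonical divisor $F=F_Y\cap S_Y$ is connected, so $\pi$ is a contraction, and Lemma 4.1 applies with $A=N$.

Write $L_Z\equiv\sum r_jh_j$ and $h=\sum h_j$ as in Proposition 4.2, with the $h_j$ general. We omit pullbacks of $h$ from the notation. A finite projection to $\mathbb P^d$ shows that $K_Z+(d+1)h$ is effective.

**Step 1.** *We prove (1).*

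Let $D$ consist of the $\pi^*h_j$ and the divisors contracted by $S\dashrightarrow Z^\sharp$. Its volume is $2h^d$, and $\iota^*$ fixes $h$.

Over $Z^\circ$, the relative anticanonical model of $Y$ is a conic bundle. The standard formula for conic bundles gives
$$\pi_*N=f_*(K_Y^2)\sim-4K_Z-\mathrm{Disc},$$
where $\mathrm{Disc}\geq0$ is the discriminant. So the pushforward of $4(d+1)h-N-\iota^*N$ to $Z^\sharp$ is linearly equivalent to an effective divisor. On a resolution, $N+\iota^*N$ is nef over $Z$. The negativity lemma gives $N+\iota^*N\le4(d+1)h$.

For the rest of the proof, $k\ge2$. Since $(F_Y,F)$ is bounded, there are constants $m\in\mathbb N$ and $0<\alpha<1$ with the following properties [Bi1, Theorem 1.8]:

- $mN|_F$ is Cartier and free;
- $(F,\alpha G)$ is klt for all effective $G\sim_{\mathbb Q}N|_F$;
- $(F_Y,\alpha G)$ is klt for all effective $G\sim_{\mathbb Q}-K_{F_Y}$.

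By inversion of adjunction, in the last case $(F_Y,F+\alpha G)$ is lc when $G\not\supset F$.

Let $\rho_j$ and $\lambda_j$ be the rank and determinant of $\pi_*\mathcal O(jN)$. Put
$$R=\sum_{j=1}^mj\rho_j,\qquad\theta=\sum_{j=1}^m\lambda_j,\qquad A=RN-\pi^\circ\theta .$$
The integer $R$ is positive and bounded. If $d=0$, then $\theta=h=0$ and $A$ is big of bounded volume, so we may go directly to Step 4.

**Step 2.** *We show that $\theta\le Ch$, and that $A+Ch+E$ is big on $S_Y$ for some $E\geq0$ exceptional over $Z$.*

The second assertion follows by applying Lemma 2.3 to the divisors $jN$ with $\rho_j>0$, and summing.

By Kawamata–Viehweg vanishing, $R^1f_*\mathcal O(jS_Y)=0$ for $j\ge0$. So $f_*\mathcal O(mS_Y)$ has determinant $\theta$. Applying Lemma 2.3 to $(Y,S_Y)$ gives a bounded integer $R'$ and an effective divisor
$$G\sim_{\mathbb Q}R'S_Y-f^\circ\theta+Ch+E',$$
with $E'$ exceptional over $Z$.

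Put $\epsilon=\alpha/R'$ and $\Delta=(1-\alpha)S_Y+\epsilon G$. Write $G=aS_Y+G'$ with $S_Y\not\subset G'$. Then $0\le a\le R'$, and $\Delta\le S_Y+\epsilon G'$. So $(Y,\Delta)$ is lc over the generic point of $Z$.

Over $Z^\circ$, the divisor $K_Y+\Delta$ is $\mathbb Q$-linearly equivalent to the pullback of $\epsilon(Ch-\theta)$. The canonical bundle formula [Am1, FG] gives
$$\epsilon(Ch-\theta)\sim_{\mathbb Q}K_Z+B_Z+M_Z,$$
where $B_Z\ge0$ and $M_Z$ is the pushforward of a nef divisor. Since $K_Z\ge-(d+1)h$, we obtain $\theta\le Ch$.

**Step 3.** *We bound volumes by restricting to a curve.*

Let $\gamma\subset Z$ be a very general complete intersection of $d-1$ members of $|h|$, and let $S_\gamma=\pi^{-1}\gamma$. The genus of $\gamma$ is bounded, and $K_{S_\gamma}$ is numerically a bounded multiple of the fibre $F$. Let $s$ be the least integer such that $N+sF$ is nef on $S_\gamma$.

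Kawamata–Viehweg vanishing for $K_{S_\gamma}+j(N+sF)+F$ and Riemann–Roch on $\gamma$ give $\lambda_j\cdot\gamma\ge-\rho_j(js+C)$. Therefore
$$\theta\cdot\gamma\ge-Rs-C.\tag{5.1}$$

Suppose that $G\equiv N+(s-a)F$ is an effective $\mathbb Q$-divisor on $S_\gamma$. Put
$$M=mN+(ms+1-\lfloor\alpha a\rfloor)F .$$
Then $M-\alpha G$ is nef and big, and $(S_\gamma,\alpha G)$ is klt near a general fibre. By Nadel vanishing, the sections of $K_{S_\gamma}+M+F$ restrict onto $H^0(F,mN)$. So this divisor has vertical base locus. Being nef over $\gamma$, it is nef. The minimality of $s$ gives $ms-\alpha a+C>m(s-1)$, and hence $a\le C$.

Combining this with (5.1), we find:
$$\text{if }A-bF\text{ is pseudo-effective on }S_\gamma,\text{ then }b\le C.\tag{5.2}$$

Let $\mathcal F$ be a torsion-free sheaf on $Z$, and let $b\geq 0$ be the largest integer with $H^0(\mathcal F(-bh)|_\gamma)\ne0$. Restricting successively to hyperplane sections gives
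$$h^0(\mathcal F)\le(b+1)^d\,h^d\operatorname{rk}\mathcal F .$$
Apply this to the reflexive hull of $\pi_*\mathcal O(j(A+ch))$, for fixed $c$. Its rank is $O(j^{k-1})$, and $b=O(j)$ by (5.2), with uniform constants.

Call a prime divisor on $S$ *negligible* if it is contracted by $S\dashrightarrow S_Y$ or exceptional over $Z$. We have shown:
$$\operatorname{vol}(A+ch+E)\le C(c)\quad\text{for every combination }E\text{ of negligible divisors.}\tag{5.3}$$

**Step 4.** *We construct the frame.*

By Step 2, an integral divisor on $S$ that agrees with $A+Ch$ up to negligible divisors is big. By Theorem 2.1(1), a bounded multiple of it is linearly equivalent to an effective divisor $G$. Let $D'$ consist of the components of $G$, the negligible divisors, and the $\pi^*h_j$. By (5.3), it is a frame of bounded volume.

By Proposition 2.2(3), the images in $Z$ of the divisors exceptional over $Z$ have bounded degree. Also, $\operatorname{Cl}(Z)_{\mathbb Q}$ is spanned by a bounded number of prime divisors of bounded degree. Indeed, $Z$ is bounded and rationally connected, so the Picard group of a simultaneous resolution is constant. Choose $\Theta\in|ch|$, with $c$ bounded, containing all these images and prime divisors.

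On $S_Y$, the class $N$ is a positive multiple of $G$ plus a divisor, with coefficients of either sign, supported on $\pi^{-1}\Theta$. Moreover
$$L_Z\equiv\sum(r_j-\epsilon c)h_j+\epsilon\Theta .$$
So for $0\le t\ll\epsilon\ll1$, the class $\pi^*L_Z+tN$ is represented on $S_Y$ by an effective divisor supported on $G+\pi^*\Theta+\sum\pi^*h_j$.

Let $D$ be the union of $D'$ and the support of $\pi^*\Theta$. Its volume is bounded by (5.3), and the first assertion of (2) holds.

**Step 5.** *We show that $N\le CD$.*

Fix a small $t>0$, and let $V$ be the ample model of $\pi^*L_Z+tN$. It is a birational image of $S_Y$ over $Z$. By Proposition 2.2(3), $V$ is bounded and
$$\pi^*L_Z+tN\equiv\sum a_iM_i,\qquad a_i>0,$$
where the $M_i$ are free Cartier divisors on $V$ with bounded classes. We may assume that $M=\sum M_i$ is very ample.

Write $N=N^h+N^v$, where $N^h=\sum(a_i/t)M_i$, summed over those $M_i$ that are non-trivial on the general fibre. Intersecting on that fibre with $N^{k-2}$ bounds these coefficients. So $N^h$ is bounded. If $d=0$, we are done.

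The remaining $M_i$ are pullbacks of nef divisors on a birational model of $Z$. Thus $N^v$ is the pullback of a class on this model that is nef over $Z$. Let $w$ be its pushforward to $Z$. By the negativity lemma, $N^v$ is at most the pullback of $w$ from a small $\mathbb Q$-factorialization of $Z$. It therefore suffices to show that $w\le Ch$.

Over $Z^\circ$ we have $A\equiv RN^h+\pi^*(Rw-\theta)$. Since $N^h$ is effective, (5.2) gives $(Rw-\theta)\cdot\gamma\le C$.

Next, intersect the big divisor $A+Ch+E$ of Step 2 with $M^{k-1}$ on $V$, and push forward to $Z$. The divisor $E$ contributes nothing, and $N^h$ contributes an effective divisor of bounded degree. So $Rw-\theta$ becomes effective after adding an effective divisor of bounded degree. The resulting divisor again has bounded degree, so it is at most $Ch$.

Hence $Rw\le\theta+Ch\le Ch$, by Step 2. ∎

## 6. The path of a Tyurin variety

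Take a sequence of Tyurin varieties $X=X_1\cup_SX_2$ with ample line bundles $L$. Apply §5.1 to both components, with thresholds $\tau_1$ and $\tau_2$. Put $c=\tau_1$, $\ell=\tau_1+\tau_2$, and
$$P(t)=\begin{cases}P_{X_1}(c-t),&0\le t\le c,\\ P_{X_2}(t-c),&c\le t\le\ell.\end{cases}$$

At $t=c$ the slope drops by $N_{S/X_1}+N_{S/X_2}$, which is effective by Definition 1.1(3). Thus
$$P(t)=P(c)+(t-c)N_{S/X_1}-\sum_\Gamma g_\Gamma(t)\,\Gamma .\tag{6.1}$$
The sum runs over finitely many prime divisors. Each $g_\Gamma$ is non-zero, convex, piecewise linear, and zero just to the left of $c$.

Let $D^-$ and $D^+$ be the frames of Proposition 5.1 for $X_1$ and $X_2$. Call an end of the path *conic* if $k=1$ there. We denote the involutions at conic ends by $\iota_\mp$.

**Proposition 6.1.** *The union $D$ of $D^-$, $D^+$ and the divisors $\Gamma$ has bounded volume. With respect to this frame, the slopes of $P$ and the linear maps $\iota_\mp^*$ are bounded.*

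*Proof.* **Step 1.** *We make the slopes integral.*

Put $a_\Gamma=-g_\Gamma'(0)\geq0$ and $b_\Gamma=g_\Gamma'(\ell)\geq0$. Consider the line of slope $-\lceil a_\Gamma\rceil$ that agrees with $g_\Gamma$ at $0$, and the line of slope $\lceil b_\Gamma\rceil$ that agrees with it at $\ell$. Both lie below $g_\Gamma$, and they cross in $(0,\ell)$. In (6.1), replace $g_\Gamma$ by their maximum.

We obtain a concave path $Q\ge P$ with integral slopes and the same endpoints. It is big on $(0,\ell)$. Its first and last slopes, denoted $N^-$ and $-N^+$, satisfy
$$N^-+N^+=\sum(\lceil a_\Gamma\rceil+\lceil b_\Gamma\rceil)\Gamma .\tag{6.2}$$

At each end, $N^\mp$ exceeds the class $N$ of §5.1 by a combination, with coefficients in $[0,1)$, of divisors contracted by $S\dashrightarrow S_Y$. So Proposition 5.1 also holds with $N^\mp$ in place of $N$.

**Step 2.** *We show that $\mu(t)=m_\nu(Q(t))$ has bounded slopes.*

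The function $\mu$ is concave. On $(0,\ell)$ it is locally piecewise linear, with integer slopes. The endpoints of $Q$ have minimizers, so $\mu$ is continuous and has finitely many linear pieces.

If $\xi$ is a minimizer at an interior point of a piece, it is one on the whole closed piece. Indeed, $\xi\cdot Q-\mu$ is concave and non-negative there. For any minimizer $\xi$ of $Q(t)$, the one-sided derivatives satisfy
$$\xi\cdot Q'(t^-)\le\mu'(t^-),\qquad\mu'(t^+)\le\xi\cdot Q'(t^+).\tag{6.3}$$

Let $\xi$ be a minimizer on the first piece, so that $\mu'(0^+)=\xi\cdot N^-$. We use the frame $D^-$.

If the left end is not conic, then $Q(t)\in\operatorname{cone}(D^-)$ for small $t>0$. So $\xi$ is bounded by Lemma 3.2(2), and $\mu'(0^+)\le C\,\xi\cdot D^-\le C$.

If the left end is conic, then $\xi$ is a minimizer of the big class $Q(0)\in\operatorname{cone}(D^-)$, so it is again bounded. The form $\xi\circ\iota_-^*$ is also a minimizer of $Q(0)$. By (6.3),
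$$2\mu'(0^+)\le\xi\cdot(N^-+\iota_-^*N^-)\le C.\tag{6.4}$$

In the same way, $\mu'(\ell^-)\ge-C$, and minimizers on the last piece have bounded value on $D^+$. By concavity, all slopes lie in $[-C,C]$. Being integers, they are bounded in number, so $\mu$ has a bounded number of pieces.

**Step 3.** *We compare the two frames.*

Choose minimizers $\xi_1,\dots,\xi_e$ on the successive pieces. We keep the identification of lattices given by $D^-$, in which $\xi_1$ is bounded.

If $\xi_i$ is bounded, we may assume that it is constant. At the next breakpoint, $\xi_i$ and $\xi_{i+1}$ are minimizers of the same big class. So $\xi_{i+1}$ is bounded by Lemma 3.2(3). Thus we may assume that all the $\xi_i$ are constant.

Since $\xi_e\cdot D^+\le C$, the class $D^+$ is bounded by Lemma 3.2(1).

Suppose that the slope of $Q$ drops at $t$ by a non-zero effective divisor $G$. By (6.3), every minimizer $\xi$ of $Q(t)$ satisfies
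$$1\le\xi\cdot G\le\mu'(t^-)-\mu'(t^+).$$
So $t$ is a breakpoint of $\mu$, and $G$ is bounded. Hence the class (6.2) is bounded, and $D\le CD^-$. This proves the first assertion.

**Step 4.** *We bound the slopes of $P$.*

We now use the frame $D$. Each $\iota_\mp^*$ preserves the pseudo-effective cone and fixes a bounded big integral class, which we may take to be constant and hence interior to $\mathcal C$. By Lemma 3.2(1), $\iota_\mp^*$ sends bounded sequences to bounded sequences. So it is bounded, and we may assume that it is constant.

At a conic end, $N^\mp+\iota_\mp^*N^\mp$ is bounded. This follows from Proposition 5.1(1), inequality (6.4), the lower bound on the slopes of $\mu$, and Lemma 3.2(1).

It suffices to bound $N^-$, since all slopes of $P$ lie between $-N^+$ and $N^-$, and $N^-+N^+$ is bounded.

Suppose first that one end is not conic, say the right one. Then $N^+\le CD$, so $N^-\ge-CD$. If the left end is not conic, we also have $N^-\le CD$. If it is conic, then $N^-\le CD-\iota_-^*N^-\le CD$.

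Suppose now that both ends are conic. Put $x=P(0)/\ell$ and $y=P(\ell)/\ell$. These classes lie in $\operatorname{cone}(D)$, and $y-x-N^-$ is bounded. So the linear equations
$$\iota_-^*x=x,\qquad\iota_+^*y=y,\qquad(1+\iota_-^*)(y-x)=0,\qquad(1+\iota_+^*)(y-x)=0$$
hold up to a bounded error. By Hoffman's error bound for polyhedra [Ho], there is an exact solution $x',y'\in\operatorname{cone}(D)$ at bounded distance from $x,y$.

Put $w=y'-x'$. The two involutions act on the classes $x'+2jw$ by $j\mapsto-j$ and $j\mapsto1-j$. Hence $x'+2jw$ is pseudo-effective for all $j\in\mathbb Z$, which forces $w=0$. Thus $N^-$ is bounded. ∎

## 7. Proofs of the theorem and the corollary

*Proof of Theorem 1.2.* We keep the notation of Section 6, and use the fan of Proposition 2.2(3) for the frame $D$.

By (6.1), $P(t)$ is the sum of $(1-t/\ell)P(0)+(t/\ell)P(\ell)$ and a non-negative combination of the divisors $\Gamma$. So $P(t)\equiv D(r(t))$ for a piecewise linear path $r(t)\in\mathbb R^p_{\ge0}$ that bends only where $P$ does.

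Let $0=t_0<\dots<t_e=\ell$ be the endpoints of the intervals of positive length in the two runs of the MMP. They include $c$. Let $W(i)$ be the model used on $[t_{i-1},t_i]$, let $S(i)\subset W(i)$ be the transform of $S$, and let $\delta_i=\pm S(i)|_{S(i)}$ be the slope of $P$ on this interval.

If $t\in[t_{i-1},t_i]$ and $r(t)\in\sigma^\circ$, then $P(t)$ is semiample on $S(i)$ and defines a morphism $S(i)\to V_\sigma$. The fixed part vanishes at $r(t)$, and hence on $\sigma$. Therefore:

> $(*)$ For every $y\in\sigma^\circ$, the class $D(y)$ is the pullback of an ample class under $S(i)\to V_\sigma$.

**Step 1.** *We bound the Cartier indices of the $S(i)$ and the number $e$.*

Choose a subinterval on which $r(t)$ stays in one $\sigma^\circ$. By $(*)$, $\delta_i$ is numerically trivial over the birational image $V_\sigma$. So it is the pullback of a $\mathbb Q$-Cartier Weil divisor on $V_\sigma$. By Theorem 2.1(5) and Lemma 2.4, $I\delta_i$ and $IS(i)$ are Cartier for a fixed integer $I$.

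The slopes $\delta_i$ are bounded and decreasing, and they lie in $\frac1I\Lambda$. So $P$ bends a bounded number of times. Each linear piece of $r$ changes cone a bounded number of times. It remains to see that at each $t_i\notin\{0,c,\ell\}$, either $P$ bends or $r$ changes cone.

Let $W_a\dashrightarrow W_b$ be the composition of the steps of the MMP performed at $t_i$. These steps take place over the ample model $U$ of the corresponding class $L+sK$. Suppose that $r$ does not change cone at $t_i$.

By $(*)$, $K_{W_b}$ is trivial on the curves in $S_b$ that are contracted over $U$. On any other curve contracted over $U$, it is non-negative because it is nef over $U$, and non-positive because it equals $-S_b$. So $K_{W_b}$ is numerically trivial over $U$.

The effective divisor $K_{W_a}-K_{W_b}$ on a common resolution therefore descends to an effective $\mathbb Q$-divisor $G$ on $W_a$, and $G\equiv K_{W_a}$ over $U$. An extremal curve of the first step is negative on $G$ and positive on $S_a$. It lies in $G$ and meets $S_a$. So $N_b-N_a=G|_{S_a}\neq0$, and $P$ bends.

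**Step 2.** *We choose a fixed solution of a linear system.*

Let $\sigma_i$ be the cone with $r(t_i)\in\sigma_i^\circ$. We may assume that $e$, the index of $c$, the $\sigma_i$ and the $\delta_i$ do not depend on $\nu$. Let $\mathcal Z$ be the set of tuples $z=(y_0,\dots,y_e,\ell_1,\dots,\ell_e)$ such that
$$y_i\in\sigma_i^\circ,\qquad\ell_i>0,\qquad D(y_i)-D(y_{i-1})\equiv\ell_i\delta_i,$$
and such that $D(y_0)$, respectively $D(y_e)$, is fixed by the involution when that end is conic.

The set $\mathcal Z$ is a relatively open rational polyhedral cone, independent of $\nu$. For each $\nu$ it contains the point $z_\nu$ given by $y_i=r(t_i)$ and $\ell_i=t_i-t_{i-1}$. In particular it is non-empty. Fix a sufficiently divisible integral point $z_*\in\mathcal Z$.

**Step 3.** *We attach to each $z\in\mathcal Z$ nef classes on $X_1$ and $X_2$.*

We treat $X_1$; the other component is symmetric.

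The variety $V_{\sigma_0}$ is $Z$, or $Z^\sharp$ if the end is conic. In both cases $D(y_0)$ is the pullback of an ample class $H_Z$ on $Z$. In the conic case, $H_Z$ is the norm of $\frac12A_{\sigma_0}(y_0)$. Put $H_0=f^*H_Z$ on $W(1)=Y$.

Suppose that $H_{i-1}$ is nef on $W(i)$ and restricts to $D(y_{i-1})$. Put
$$H_i=H_{i-1}+\ell_iS(i).$$
Its restriction to $S(i)$ is $D(y_i)$, which is nef by $(*)$. It is also non-negative on curves not contained in $S(i)$. So $H_i$ is nef.

If $t_i<c$, we move $H_i$ to $W(i+1)$ by undoing the steps of the MMP performed at $t_i$. For a divisorial contraction, we pull back. For a flip, the flipped curves are $K$-positive, so they lie in the transform of $S$. They have degree zero on $P(t_i)$, so they are contracted in $V_{\sigma_i}$, and they have degree zero on $H_i$. Hence $H_i$ descends to the base of the flip, and we pull it back to the other side. Neither operation changes nefness or the class induced on $S$.

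When $t_i=c$, we obtain a nef class $H^{(1)}(z)$ on $X_1$. It depends linearly on $z$, and $H^{(1)}(z_\nu)\equiv L|_{X_1}$. Its restriction to $S$ is $D(y_i)$, and the same is true of the class $H^{(2)}(z)$ on $X_2$.

**Step 4.** *We show that $z_*$ gives the required line bundle.*

Since $\mathcal Z$ is relatively open, $z_*-\epsilon z_\nu\in\mathcal Z$ for small $\epsilon>0$. So $H^{(1)}(z_*)$ is the sum of a nef class and $\epsilon L$, and it is ample.

On a common resolution, it is the sum of the pullbacks of $H_Z$ and of the divisors $\ell_iS(i)$. These are Cartier by Proposition 2.2(3), Step 1 and the divisibility of $z_*$. As $X_1$ is smooth, $H^{(1)}(z_*)$ is the class of a line bundle.

Its degree is bounded, because $H_0^n=0$ and
$$H_i^n-H_{i-1}^n=\ell_i\sum_{a=0}^{n-1}H_i^a\cdot H_{i-1}^{n-1-a}\cdot S(i)\le n\,\ell_i\operatorname{vol}\big(D(y_{i-1})+D(y_i)\big)\le C .$$

The same holds on $X_2$. The two restrictions to $S$ are numerically equivalent and have bounded degree. The torsion subgroup of $\operatorname{Pic}(S)$ is constant by Proposition 2.2. After multiplying by its order, the two line bundles glue to an ample line bundle $H$ on $X$, with $H^n$ and $(H|_S)^{n-1}$ bounded.

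Finally, $-K_{X_j}\cdot H^{n-1}=(H|_S)^{n-1}$ for $j=1,2$. By [KM], the polarized pairs $(X_j,S)$ are bounded. The gluing isomorphism preserves the polarization of $S$, so it varies in a scheme of finite type. Hence the varieties $X$ are bounded. ∎

*Proof of Corollary 1.3.* Let $X$ be the central fibre. Its sheaf of first order local deformations is $N_{S/X_1}\otimes N_{S/X_2}$ [Fr]. At the first order at which the family is not locally trivial along $S$, it defines a non-zero section of this sheaf. So $X$ is a Tyurin variety.

The sequence
$$0\to\mathcal O_X\to\mathcal O_{X_1}\oplus\mathcal O_{X_2}\to\mathcal O_S\to0$$
gives $h^i(\mathcal O_X)=0$ for $0<i<n$. Also $\omega_X$ is trivial, since it is trivial on both components and $S$ is connected. Therefore the nearby fibres $X_t$ have trivial canonical bundle and $h^i(\mathcal O_{X_t})=0$ for $0<i<n$.

Since $H^2(\mathcal O_X)=0$, the line bundle $H$ of Theorem 1.2 extends to the family after shrinking the disc. It is ample on the nearby fibres, and has degree at most $v(n)$ there. These fibres are thus Calabi–Yau manifolds, and they are bounded by [KM]. A bounded set of manifolds lies in finitely many connected smooth families, which gives the remaining assertions. ∎
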